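\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\def\d{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[The Feigin--Frenkel centre for solvable Lie algebras]{On the Feigin--Frenkel centre and the affine Duflo isomorphism for solvable Lie algebras}
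\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Feigin--Frenkel theorem identifies the centre of the affine vertex algebra of a simple Lie algebra $\fg$ at the critical level with the algebra of invariant functions on the arc space of $\fg^*$. We prove the same statement for every finite-dimensional complex solvable Lie algebra, with no assumptions on its invariants. More generally, for an arbitrary Lie algebra we determine the part of the centre that comes from the radical.

We first construct central elements with denominators, using quantized Darboux coordinates. We then show that the denominators cancel, by an orbit method for the quotients of the vacuum module.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In~\cite{Duf}, Duflo showed that for every finite-dimensional Lie algebra $\fg$ the centre of $U(\fg)$ is isomorphic to the algebra of invariants $S(\fg)^\fg$. In~\cite{FeiFre}, Feigin and Frenkel proved a counterpart of this statement for the loop algebra of a simple Lie algebra, see also~\cite{Fre}. The role of the centre of $U(\fg)$ is played by the centre $Z(\fg)$ of the affine vertex algebra at the critical level, and the role of $S(\fg)^\fg$ is played by the algebra $I(\fg)$ of $\fg[t]$-invariant polynomial functions on $\fg^*[[t]]$. Their theorem gives an isomorphism of differential algebras
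\begin{equation}\label{eq:duflo}
\Phi\colon I(\fg)\longrightarrow Z(\fg)
\end{equation}
that sends each homogeneous invariant to a central element with this invariant as its symbol. We call such a map an \emph{affine Duflo isomorphism}.

Both sides of~\eqref{eq:duflo} are defined for any $\fg$, the critical level being $-1/2$ times the Killing form. So one can ask for which non-reductive Lie algebras an affine Duflo isomorphism exists. Duflo's formula does not answer this question, since it involves traces over the Lie algebra; the absence of an infinite-dimensional analogue of it is pointed out in~\cite{Yak1}. The question is also a quantization problem. The algebra $I(\fg)$ is a source of Poisson commuting Hamiltonians of Gaudin type~\cite{Yak2}, and their commuting quantum versions are obtained from $Z(\fg)$~\cite{FeiFreRes,Ryb}.

The positive answers that we know from the literature concern special families built from simple Lie algebras. Arakawa and Premet~\cite{AraPre} treated the centralizers of nilpotent elements that admit a good generating system and whose singular set has codimension at least two. Molev~\cite{Mol} treated the Takiff algebras of all simple Lie algebras. In these cases $I(\fg)$ is a free differential algebra, so it is enough to lift finitely many known generators. For a solvable Lie algebra no such description is available. The singular set is often a divisor, and already for nilpotent $\fg$ the algebra $S(\fg)^\fg$ need not be finitely generated.

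We prove that \emph{an affine Duflo isomorphism exists for every finite-dimensional complex solvable Lie algebra}. The Lie algebra does not have to be algebraic or unimodular. In fact, our main result, Theorem~\ref{thm:main}, applies to an arbitrary Lie algebra and lifts all the invariants that depend only on the variables of its radical. Therefore it determines the whole centre whenever the generic coadjoint stabilizers lie in the radical. The isomorphism that we construct depends on some choices, and we do not claim that it is canonical.

The first step of the proof is a vertex algebra version of the reduction of Kirillov~\cite{Kir}, in the algebraic form that goes back to Gelfand and Kirillov~\cite{GelKir} and Vergne~\cite{Ver}, see also~\cite[Chapter 4]{Dix}. It gives central elements with denominators, and the main difficulty is to cancel them. A pole would be detected by the central character of some quotient of the vacuum module. We show that, up to a discrete set of shifts, such a character is the evaluation at an arc in $\fg^*$, and at an arc a polynomial invariant has no pole. The model for this statement is the description of the spectrum of an induced representation of a nilpotent group by coadjoint orbits~\cite{CorGreGre}. The last step compares our lifts with the symmetrization map, which was used for reductive $\fg$ in~\cite{Yak1}.

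\subsection{Organization of the paper}
Section~\ref{sec:basic} fixes the notation for affine vertex algebras, their classical limits and their localizations. In Section~\ref{sec:darboux} we construct classical and quantum Darboux coordinates for a class of split solvable Lie algebras. In Section~\ref{sec:characters} we describe the central characters of the modules that contain a vacuum vector. In Section~\ref{sec:main} we cancel the denominators, restore the equivariance, and deduce the main theorem.

\section{Basic notions}\label{sec:basic}

Throughout, $\fg$ is a finite-dimensional complex Lie algebra, $\cO=\C[[t]]$ and $\cK=\C((t))$. For vertex algebras we refer to~\cite{Kac,Fre}.

\subsection{The vacuum module}
Put $\kappa(x,y)=-\frac12\tr(\ad x\ad y)$ and $x[n]=xt^n$. The affine Lie algebra at the critical level has the relations
\begin{equation}
[x[m],y[n]]=[x,y][m+n]+m\,\delta_{m+n,0}\,\kappa(x,y).
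\end{equation}
Its vacuum module $V(\fg)$ is induced from the trivial $\fg[t]$-module. We identify it with $U(\fg_-)$, where $\fg_-=t^{-1}\fg[t^{-1}]$, and we identify $x\in\fg$ with $x[-1]$. It is a vertex algebra with the $\lambda$-bracket $[x_\lambda y]=[x,y]+\lambda\kappa(x,y)$. We write $\d$ for the translation operator, $a(t)=\sum a_{(n)}t^{-n-1}$ for the field of $a$, and $ab$ for $a_{(-1)}b$. The product in $U(\fg_-)$ is denoted by a dot.

The centre of $V(\fg)$ is $Z(\fg)=V(\fg)^{\fg[t]}$. For $c\in Z(\fg)$ the operator $c_{(-1)}$ commutes with $\fg_-$, so $cv=v\cdot c$ for all $v$. In particular, $Z(\fg)$ is a commutative subalgebra of $U(\fg_-)$.

If $y$ lies in an ideal $\fa\subset\fg$, then the trace in $\kappa(x,y)$ can be computed on $\fa$. Therefore $V(\fa)$ is a vertex subalgebra of $V(\fg)$. It is stable under $\fg[t]$, and the action of $x[n]$ on it depends only on $\ad x|_\fa$.

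\subsection{The classical limit}
The associated graded algebra of $V(\fg)$ for the Poincar\'e--Birkhoff--Witt filtration is $J(\fg)=S(\fg_-)$, where every $x[-n]$ has degree $1$. It is the algebra of differential polynomials on $\fg^*$, and it contains $S(\fg)$. For $\xi\in\fg^*[[t]]$ and $F\in J(\fg)$ we denote by $F(\xi)\in\cO$ the evaluation with $\d=d/dt$. The map $\xi\mapsto F(\xi)|_{t=0}$ makes $F$ a function on the space of arcs $\fg^*[[t]]$.

The algebra $J(\fg)$ is a Poisson vertex algebra with $\{x_\lambda y\}=[x,y]$. Its centre is $I(\fg)=J(\fg)^{\fg[t]}$, where $\fg[t]$ acts on arcs by the pointwise coadjoint action. The symbol $\sigma(c)$ of a nonzero $c\in Z(\fg)$ lies in $I(\fg)$. By a \emph{lifting} we mean a homomorphism of differential algebras $\Phi$ from a graded subalgebra of $I(\fg)$ to $Z(\fg)$ such that $\sigma(\Phi F)=F$ for all nonzero homogeneous $F$. We use the same word after localization.

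For $\mu\in\fg^*$ and $n\geq0$ let $\mu[n]$ be the derivation of $J(\fg)$ given by
\begin{equation}\label{eq:mu}
\mu[n]\colon x[-m]\mapsto\delta_{m,n+1}\,\mu(x).
\end{equation}
It is the derivative along the arc $t^n\mu$. If $\mu$ vanishes on $[\fg,\fg]$, then $\mu[n]$ commutes with $\fg[t]$, and~\eqref{eq:mu} also defines a derivation of $U(\fg_-)$. The symmetrization map $\varpi\colon J(\fg)\to V(\fg)$ commutes with these derivations and with $\d$. Hence, for a subspace $\fa\supset[\fg,\fg]$, the common kernel in $V(\fg)$ of the operators $\mu[n]$, $\mu\in\fa^\perp$, is $V(\fa)$.

\begin{lemma}\label{lem:stabilizer}
Suppose that $\mu\in\fg^*$ vanishes on the coadjoint stabilizers of generic points of $\fg^*$, or that $\mu$ is the weight of a nonzero semi-invariant $y\in S(\fg)$. Then the elements of $I(\fg)$ depend only on the variables $x[-n]$ with $x\in\ker\mu$.
\end{lemma}

\begin{proof}
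Let $x_i$ be a basis of $\fg$. There are rational functions $f_i$ on $\fg^*$ such that $\sum_if_i\,[x_i,x]=\mu(x)$ for all $x\in\fg$. In the first case this is linear algebra, and in the second case we take $f_i=-y^{-1}\d y/\d x_i$. If $\xi$ is an arc with $\xi(0)$ generic, then $t^n\sum_if_i(\xi)x_i$ lies in $\fg[[t]]$, and its action on $\xi$ gives the tangent vector $\pm t^n\mu$. So $\mu[n]$ annihilates $I(\fg)$.
\end{proof}

\subsection{Conformal derivations and localization}
A \emph{conformal derivation} $\tau$ of a vertex algebra $W$ is a linear map $W\to W[\lambda]$, $a\mapsto[\tau_\lambda a]=\sum_{n\geq0}\lambda^n\tau[n]a/n!$, that annihilates the vacuum and satisfies
\begin{equation}
[\tau[m],a_{(n)}]=\sum_{j\geq0}\binom mj(\tau[j]a)_{(m+n-j)}.
\end{equation}
The elements of $W$ give the inner conformal derivations. If $\fa$ is an ideal of $\fg$, then the elements of $\fg$ give conformal derivations of $V(\fa)$. So do the characters $\mu$ of $\fa$, by~\eqref{eq:mu}, with $[\mu_\lambda x]=\mu(x)$. Every conformal derivation satisfies
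\begin{gather}
\tau[n]\,\d=\d\,\tau[n]+n\,\tau[n-1],\label{eq:sesqui}\\
[\tau_\lambda\,ab]=[\tau_\lambda a]\,b+a\,[\tau_\lambda b]+\int_0^\lambda[[\tau_\lambda a]_{\lambda'}b]\,d\lambda'.\label{eq:wick}
\end{gather}
It preserves the centre, and therefore the integral in the Wick formula~\eqref{eq:wick} vanishes if $a$ is central. We also use the following consequence of~\eqref{eq:wick} and skew-symmetry. If $[a_\lambda b]$ does not depend on $\lambda$, and $c$, $c'$ are central in a vertex subalgebra containing $a$ and $b$, then
\begin{equation}\label{eq:central-coeff}
[ca\,{}_\lambda\,c'b]=cc'[a_\lambda b].
\end{equation}

For a nonzero $c\in Z(\fg)$, the localization $V(\fg)[c^{-1}]$ with respect to the injective operator $c_{(-1)}$ is a vertex algebra, with $(c^{-n}v)(t)=c(t)^{-n}v(t)$. The filtration extends to it, with the associated graded algebra $J(\fg)[\sigma(c)^{-1}]$. Conformal derivations extend to it by the quotient rule.

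\subsection{Central characters}
We say that a $V(\fg)$-module $M$ \emph{has central character} $\chi$ if the field of every $c\in Z(\fg)$ on $M$ is a scalar series $\chi(c)\in\cK$. Then $\chi$ is a homomorphism of differential algebras. If $\chi(c)\neq0$, then the formula $(c^{-n}v)(t)=\chi(c)^{-n}v(t)$ makes $M$ a module over $V(\fg)[c^{-1}]$. We obtain such modules from the following lemma.

\begin{lemma}\label{lem:schur}
Let $N=Uv$ be a cyclic module over an associative $\C$-algebra $U$ of countable dimension. Let $\Sigma$ be a countable multiplicative set in the centre of $U$ such that $cv\neq0$ for all $c\in\Sigma$. Then $N$ has a nonzero quotient on which the centre of $U$ acts by scalars, and $\Sigma$ acts by nonzero scalars.
\end{lemma}

\begin{proof}
The cyclic $\Sigma^{-1}U$-module $\Sigma^{-1}N$ is nonzero, so it has a simple quotient. This quotient has countable dimension, so its endomorphisms are scalars by Dixmier's form of the Schur lemma. In particular, it is generated by the image of $v$ already over $U$.
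\end{proof}

\section{Quantization of Darboux coordinates}\label{sec:darboux}

\subsection{The split setting}\label{sec:setting}
Until Section~\ref{sec:proof-main} we fix the following data.
\begin{itemize}
\item A Lie algebra $\fb=\fs\ltimes\fm$, where $\fm$ is nilpotent, and $\fs$ is abelian and acts on $\fm$ diagonalizably.
\item An ideal $\fa=\fh\ltimes\fn$ of $\fb$, with $\fh\subset\fs$ and $\fn\subset\fm$, such that $\fh$ acts trivially on $S(\fn)^\fn$.
\end{itemize}
Note that $\kappa(\fm,\fb)=0$ and $[\fb,\fa]\subset\fn$. In particular, $\fm=\fn+\fm^\fh$, where $\fm^\fh$ is the centralizer of $\fh$. Let $X\subset\fa^*$ be the annihilator of $[\fb,\fa]$, and put
\begin{equation}
\fd=\fm^\fh\oplus\{\mu\in X\mid\mu(\fh)=0\}.
\end{equation}
An element $\tau\in\fd$ acts as a derivation of the Poisson algebra $S(\fa)$ that annihilates $\fh$. It also acts as a conformal derivation of $V(\fa)$, with $[\tau_\lambda x]=\tau(x)$ for $x\in\fa$. We call a rational function on $\fn^*$ \emph{bihomogeneous} if it is homogeneous and is a weight vector for $\fs$.

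\subsection{The inductive construction}
A \emph{stage} consists of the following data.

\smallskip
(S1) Algebraically independent bihomogeneous $y_1,\dots,y_k\in S(\fn)^\fn$, a nonzero bihomogeneous $e\in\C[y_1,\dots,y_k]$, and bihomogeneous elements $p_1,q_1,\dots,p_r,q_r,l_1,\dots,l_m$ that freely generate $S(\fn)[e^{-1}]$ as a polynomial ring over $A=\C[y_1,\dots,y_k][e^{-1}]$. With $L_i=A+Al_1+\dots+Al_i$ and $L=L_m$, we require that
\begin{gather}
\{p_i,q_j\}=\delta_{ij},\qquad\{L,l_i\}\subset L_{i-1},\\
\{p_i,p_j\}=\{q_i,q_j\}=\{p_i,L\}=\{q_i,L\}=0.\notag
\end{gather}

(S2) Elements $\hat y_i\in V(\fn)\cap Z(\fa)$ and $\hat p_j,\hat q_j,\hat l_i\in V(\fn)[\hat e^{-1}]$ with the symbols $y_i,p_j,q_j,l_i$. Here the hat is extended to $A$ as a ring homomorphism, and then $A$-linearly to $E=L+\sum_j(Ap_j+Aq_j)$. We require that $\hat E$ generates the vertex algebra $V(\fn)[\hat e^{-1}]$, and that
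\begin{equation}\label{eq:hat}
[\hat a_\lambda\hat b]=\widehat{\{a,b\}},\qquad[x_\lambda\hat b]=\widehat{\{x,b\}},\qquad a,b\in E,\ x\in\fs.
\end{equation}

(S3) For each $\tau\in\fd$, a derivation $\tau'$ of $S(\fa)[e^{-1}]$ that differs from $\tau$ by a Hamiltonian one, and a conformal derivation $\hat\tau'$ of $V(\fa)[\hat e^{-1}]$ that differs from $\tau$ by an inner one. We require that $\tau'$ preserves $A$, that it annihilates $e$, $\fh$ and all $p_j,q_j$, and that
\begin{equation}\label{eq:tau}
\tau'l_i\in L_{i-1},\qquad[\hat\tau'{}_\lambda\fh]=0,\qquad[\hat\tau'{}_\lambda\hat b]=\widehat{\tau'b},\quad b\in E.
\end{equation}

\smallskip
In the \emph{initial stage} $k=r=0$, $e=1$, $\hat l_i=l_i$ and $\tau'=\hat\tau'=\tau$. Here $l_i$ is a basis of $\fn$ that consists of weight vectors and in which $\ad\fm$ is strictly triangular.

\begin{lemma}\label{lem:step}
From a stage with $m>0$ one can pass to a stage with smaller $m$.
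\end{lemma}

\begin{proof}
Put $q=l_1$, so that $\{L,q\}\subset A$ and $\tau'q\in A$. There are two cases.

\emph{A central step.} Suppose that $\{L,q\}=0$. After multiplying $q$ by a power of $e$, we have $q\in S(\fn)$ and $\hat q\in V(\fn)$. Then $q\in S(\fn)^\fn$, so $q$ commutes with $\fh$, and $\hat q\in Z(\fa)$ by (S2). We put $y_{k+1}=q$ and remove $l_1$ from the list. The relations~\eqref{eq:hat} and~\eqref{eq:tau} extend to the coefficients in $A[q]$ by~\eqref{eq:wick} and~\eqref{eq:central-coeff}.

\emph{A Darboux step.} Otherwise, let $i_0$ be the smallest index for which $c=\{l_{i_0},q\}$ is nonzero. We have $\tau'c=\{\tau'l_{i_0},q\}+\{l_{i_0},\tau'q\}=0$. So we can replace $e$ by $e^Nc$ with large $N$, which makes $c$ invertible in $A$. Put $p=l_{i_0}/c$, so that $\{p,q\}=1$. Then $L=Ap\oplus C$, where $C$ is the centralizer of $q$ in $L$. It contains $\{L,L\}$ by the Jacobi identity, and it has the basis
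\begin{equation}
1,\qquad q,\qquad l_i^0=l_i-\{l_i,q\}\,p\in L_i\quad(i\neq1,i_0).
\end{equation}
The derivation $\ad_p=\{p,\cdot\,\}$ of the Poisson algebra $P=A[q,l_i^0]$ is locally nilpotent, and $q$ is central in $P$. Therefore
\begin{equation}
\theta=\sum_{n\geq0}\frac{(-q)^n}{n!}\ad_p^n
\end{equation}
is a Poisson homomorphism from $P$ onto the kernel of $\ad_p$. Its kernel is $qP$, and
\begin{equation}\label{eq:taylor}
l=\sum_{n\geq0}\frac{q^n}{n!}\,\theta(\ad_p^nl),\qquad l\in P.
\end{equation}
We put $p_{r+1}=p$ and $q_{r+1}=q$, and take the elements $\theta(l_i^0)$, in the old order, as the new $l_i$. The new $L$ is $L'=\theta(C)\cong C/Aq$, and (S1) holds.

The element $\hat q$ is central in the vertex algebra generated by $\hat C$. So the hat extends $A[q]$-linearly to the module $A[q]C$, which contains $L'$, and it preserves the symbols of homogeneous elements. It preserves the brackets on this module by~\eqref{eq:central-coeff}. The brackets of $\hat p_j$, $\hat q_j$ ($j\leq r+1$) and $x\in\fs$ with $\hat q$ commute with $\hat C$. Hence the integral in~\eqref{eq:wick} vanishes when we apply these elements to $\hat q^n\hat l$ with $l\in C$, and the result is given by the Leibniz rule. This proves~\eqref{eq:hat}. Equation~\eqref{eq:taylor} for $l\in C$ holds with hats by linearity, so the new elements generate the same vertex algebra as the old ones. This gives (S2).

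Finally, let $\tau^0=\tau'-\{(\tau'q)p,\cdot\,\}$. It annihilates $q$, preserves $C$, and sends $l_i^0$ to $L_{i-1}\cap C$. Since $\{p,q\}=1$, the element $u=\tau^0p$ lies in $C$. Put
\begin{equation}
f=\sum_{n\geq0}\frac{(-1)^nq^{n+1}}{(n+1)!}\ad_p^nu,\qquad\tau''=\tau^0+\{f,\cdot\,\}.
\end{equation}
We have $\{p,f\}=u$, so $\tau''$ annihilates $p$ and $q$ and commutes with $\theta$. Since $f\in qP$, it follows that $\tau''\theta(l)=\theta(\tau^0l)$ for $l\in C$. The Hamiltonians $(\tau'q)p$ and $f$ commute with the old $p_j,q_j$. They also commute with $\fh$, because $\tau'$ commutes with the action of $\fh$. We define $\hat\tau^0$ and $\hat\tau''$ by the same formulas with hats. Since $\hat\tau^0$ annihilates $\hat q$, the argument of the previous paragraph proves~\eqref{eq:tau} for $\tau''$ and $\hat\tau''$. This gives (S3).
\end{proof}

\subsection{Central elements with denominators}
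We fix a sequence of steps that leads from the initial stage to a \emph{final stage}, in which $m=0$. Unless we specify another stage, $A$, $e$, $y_i$, $p_j$, $q_j$ now refer to the final one. Let $\alpha_j\in\fs^*$ be the weight of $q_j$, so that $p_j$ has the weight $-\alpha_j$. For $h\in\fh$ put
\begin{equation}\label{eq:htilde}
\tilde h=h-\sum_j\alpha_j(h)\,q_jp_j,\qquad\hat h=h-\sum_j\alpha_j(h)\,\hat q_j\hat p_j.
\end{equation}
Let $B$ be the ring generated by $A$ and all $\tilde h$, and let $JB\subset J(\fa)[e^{-1}]$ be the differential algebra generated by $B$.

\begin{lemma}\label{lem:local}
We have $I(\fa)=JB\cap J(\fa)$. The formulas $\phi(y_i)=\hat y_i$, $\phi(\tilde h)=\hat h$ define a lifting $\phi\colon JB\to Z(\fa)[\hat e^{-1}]$. Moreover, for $\tau\in\fd$, $a\in A$ and $x\in\fs$ we have
\begin{gather}
\tau\tilde h=0,\qquad[\tau_\lambda\hat h]=0,\qquad[\tau_\lambda\hat a]=\widehat{\tau a},\label{eq:tau-centre}\\
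[x_\lambda\hat h]=\lambda\Big(\kappa(x,h)+\sum_j\alpha_j(x)\alpha_j(h)\Big).\label{eq:anomaly}
\end{gather}
\end{lemma}

\begin{proof}
The ring $S(\fa)[e^{-1}]$ is the polynomial ring $B[p_j,q_j]$, and $B$ is Poisson central in it. So $JB$ is the free differential algebra on the $y_i$ and a basis of the $\tilde h$, localized at $e$, and $J(\fa)[e^{-1}]$ is a polynomial ring over $JB$ in the variables $\d^np_j$, $\d^nq_j$. The coefficients of $\{p_j\,{}_\lambda\cdot\}$ and $\{q_j\,{}_\lambda\cdot\}$ are, up to sign, the partial derivatives in these variables. This proves the first claim.

The Wick formula shows that $\hat h$ commutes with $\hat p_j$ and $\hat q_j$, and hence with $\fn$. It also gives $[x_\lambda\,\hat q_j\hat p_j]=-\lambda\alpha_j(x)$, which implies~\eqref{eq:anomaly}. The ring $A$ has $\fh$-weight zero. Therefore a central step removes one $l_i$ of $\fh$-weight zero, a Darboux step removes two of $\fh$-weights $\pm\alpha_j$, and the other weights do not change. So $\kappa(x,h)=-\sum_j\alpha_j(x)\alpha_j(h)$ for $x\in\fh$. Thus $\hat h$ is central, and $\phi$ is a lifting.

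By (S3), Equation~\eqref{eq:tau-centre} holds for $\tau'$ and $\hat\tau'$, and on central elements these act in the same way as $\tau$.
\end{proof}

\section{Central characters of vacuum modules}\label{sec:characters}

Let $\Gamma\subset\fh^*$ be the countable group generated by the restrictions of the weights $\alpha_j$.

\begin{theorem}\label{thm:orbit}
Let $M$ be a $V(\fa)$-module with a central character $\chi$ such that $\chi(\hat e)\neq0$. Suppose that $M$ contains a nonzero vector annihilated by $\fa[t]$. Then there are an arc $\xi\in\fa^*[[t]]$ and $\nu\in\Gamma$ such that
\begin{equation}\label{eq:orbit}
\chi(\hat y_i)=y_i(\xi),\qquad\chi(\hat h)=\tilde h(\xi)+\frac{\nu(h)}t
\end{equation}
for all $i$ and all $h\in\fh$.
\end{theorem}

Here $e(\xi)$ is allowed to vanish at $t=0$, and this is the case that we need. We prove the theorem by descending induction on the stage. In Section~\ref{sec:lattices} we formulate a statement that makes sense at every stage, and in Section~\ref{sec:pair} we study a Darboux step.

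\subsection{Lattices}\label{sec:lattices}
We fix $\chi$ and extend it to $Z(\fa)[\hat e^{-1}]$. A \emph{point} is a ring homomorphism $\zeta\colon B[p_j,q_j]\to\cK$ that is equal to $\chi\circ\phi$ on $B$. The values $\zeta(p_j)$ and $\zeta(q_j)$ can be chosen freely.

Consider one of the stages, with the data $A,L,r$. Define $h^{(r)}$ and $\hat h^{(r)}$ by~\eqref{eq:htilde} with the sums restricted to $j\leq r$. Let $W\subset V(\fa)[\hat e^{-1}]$ be the vertex subalgebra generated by $Z(\fa)[\hat e^{-1}]$, $\hat L$ and all $\hat h^{(r)}$. We only consider $W$-modules on which $Z(\fa)[\hat e^{-1}]$ acts by $\chi$. Put
\begin{equation}
\cG=(\cK\otimes\fh)\oplus(\cK\otimes_AL),
\end{equation}
where $A$ is mapped to $\cK$ by $\chi\circ\phi$. To $h\in\fh$ we assign the field of $\hat h^{(r)}$ and the value $\zeta(h^{(r)})$, and to $l\in L$ the field of $\hat l$ and the value $\zeta(l)$. By $\cK$-linearity, every $l\in\cG$ gets a field $l(t)$ on any $W$-module and a value $\zeta(l)\in\cK$ at any point. A form $\nu\in\fh^*$ is extended to a $\cK$-linear form on $\cG$ that vanishes on $L$.

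A \emph{lattice} is a finitely generated $\cO$-submodule $\Lambda\subset\cG$ that spans $\cG$ and whose projection to $\cK\otimes\fh$ lies in $\cO\otimes\fh$. A nonzero vector $v$ of a $W$-module $M$ is \emph{$\Lambda$-regular of weight} $\nu\in\Gamma$ if
\begin{equation}\label{eq:regular}
\big(l(t)-t^{-1}\nu(l)\big)v\in M[[t]],\qquad l\in\Lambda.
\end{equation}
Since $t\Lambda\subset\Lambda$, this is equivalent to $\Res l(t)\,v=\nu(l)|_{t=0}\,v$ for all $l\in\Lambda$. A point $\zeta$ is \emph{$\Lambda$-regular of weight} $\nu\in\Gamma$ if $\zeta(l)-t^{-1}\nu(l)\in\cO$ for all $l\in\Lambda$.

\subsection{Removing a Darboux pair}\label{sec:pair}
Suppose that the step from the given stage is a Darboux step, with the pair $p,q$. Let $W',\cG'$ refer to the next stage. We write $p(t),q(t)$ for the fields of $\hat p,\hat q$; they commute with $W'$. Let $\alpha\in\Gamma$ be the $\fh$-weight of $q$, and let $\beta(l)$ be the coefficient of $p$ in $l\in\cG$, with respect to $L=Ap\oplus C$. By~\eqref{eq:hat},
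\begin{equation}\label{eq:affine-action}
[\Res l,\,q(t)]=\alpha(l)\,q(t)+\beta(l),
\end{equation}
where $\Res l$ stands for $\Res l(t)$. By~\eqref{eq:taylor} and~\eqref{eq:htilde} there are $\cK$-linear maps $\pi_j\colon\cG\to\cG'$, almost all zero, such that
\begin{align}
l(t)&=\alpha(l):\!q(t)p(t)\!:+\,\beta(l)\,p(t)+\sum_{j\geq0}q(t)^j\,(\pi_jl)(t),\label{eq:split-field}\\
\zeta(l)&=\big(\alpha(l)\zeta(q)+\beta(l)\big)\zeta(p)+\sum_{j\geq0}\zeta(q)^j\,\zeta(\pi_jl).\label{eq:split-point}
\end{align}
We denote the last sum in~\eqref{eq:split-field} by $l^\flat(t)$. For $\eta\in\cK$ put
\begin{equation}
\cG_\eta=\{l\in\cG\mid\alpha(l)\eta+\beta(l)=0\},\qquad\Pi_\eta=\sum_j\eta^j\pi_j.
\end{equation}
The map $\Pi_\eta\colon\cG_\eta\to\cG'$ sends $h-\alpha(h)\eta p$ to $h$, and it equals $\theta\circ\exp(\eta\ad_p)$ on $\cK\otimes_AC$. So it is surjective and preserves the component in $\cK\otimes\fh$. Therefore, for a lattice $\Lambda\subset\cG$, the module $\Lambda_\eta=\Pi_\eta(\Lambda\cap\cG_\eta)$ is a lattice in $\cG'$.

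\begin{lemma}\label{lem:pair}
If a $W$-module $M$ has a $\Lambda$-regular vector, then for some $\eta\in\cK$ there is a $W'$-module with a $\Lambda_\eta$-regular vector.
\end{lemma}

\begin{proof}
Let $v\in M$ be $\Lambda$-regular of weight $\nu$. Let $U$ be the algebra generated by the coefficients of $q(t)$ and of the fields of $W'$. The coefficients of $q(t)$ are central in it. By Lemma~\ref{lem:schur}, the module $Uv$ has a nonzero quotient $M'$ on which $q(t)$ is a scalar series $\eta\in\cK$. Let $v'\in M'$ be the image of $v$. The field $l^\flat(t)$ acts on $M'$ as $(\Pi_\eta l)(t)$.

Let $\Lambda_0=\Lambda\cap\ker\alpha\cap\ker\beta$. For $l\in\Lambda_0$ we have $l(t)=l^\flat(t)$, so $v'$ satisfies~\eqref{eq:regular} for the elements of $\Pi_\eta\Lambda_0$. If $\alpha=0$, then $\Lambda\cap\cG_\eta=\Lambda_0$, and we are done.

Suppose that $\alpha\neq0$. In this case we choose $v$ and $M'$ more carefully. The image of $\Lambda$ under $(\alpha,\beta)$ has a triangular basis, so $\Lambda=\Lambda_0\oplus\cO u_1\oplus\cO u_2$, where
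\begin{equation}
(\alpha,\beta)(u_1)=(t^a,-t^ag),\qquad(\alpha,\beta)(u_2)=(0,t^b)
\end{equation}
for some $g\in\cK$ and integers $a\geq0$ and $b$. Put $w(t)=q(t)-g=\sum_kw_kt^k$. Let $n$ be the largest integer such that $n\leq b-a$ and $w_kv=0$ for all $k<n$.

Suppose that $n<b-a$, and that $w_n^jv\neq0$ but $w_n^{j+1}v=0$ for some $j$. For $l\in\Lambda$, Equation~\eqref{eq:affine-action} gives $[\Res l,w(t)]\in\alpha(l)w(t)+t^b\cO$. Since $n<b$ and $\alpha(l)\in\cO$, the commutator $[\Res l,w_n]$ equals $\alpha(l)|_{t=0}\,w_n$ on the vectors annihilated by all $w_k$ with $k<n$. So $w_n^jv$ is $\Lambda$-regular of weight $\nu+j\alpha$. If we replace $v$ by this vector, then $n$ increases. After finitely many replacements, either $n=b-a$, or no power of $w_n$ annihilates $v$. In the second case Lemma~\ref{lem:schur} allows us to choose $M'$ so that $w_n$ is nonzero on it.

With these choices both coefficients in
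\begin{equation}
u=t^{b-a-n}u_1-t^{-n}(\eta-g)\,u_2
\end{equation}
lie in $\cO$, and at least one of them is invertible. Since $u\in\cG_\eta$, we have $\Lambda\cap\cG_\eta=\Lambda_0\oplus\cO u$. It remains to check~\eqref{eq:regular} for $\Pi_\eta u$.

Split $w(t)$ into the parts $w_{\geq n}(t)$ and $w_{<n}(t)$ according to the powers of $t$. Since $[p(t),w_kt^k]=t^{-1}$ for every $k$, Equation~\eqref{eq:split-field} gives
\begin{align}
u_1(t)&=t^a\big(w_{\geq n}(t)p(t)+p(t)w_{<n}(t)-nt^{-1}\big)+u_1^\flat(t),\\
u_2(t)&=t^bp(t)+u_2^\flat(t).\notag
\end{align}
Take the conditions~\eqref{eq:regular} for $u_1$ and $u_2$, apply to them $t^{b-a-n}$ and $-t^{-n}w_{\geq n}(t)$ respectively, and add the results. Both factors preserve $M[[t]]$. The terms that contain $p(t)$ cancel, because $w_{<n}(t)v=0$. The remaining terms have coefficients in $Uv$, so we can project them to $M'$. We obtain
\begin{equation}
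\big((\Pi_\eta u)(t)-t^{-1}\nu(u)-nt^{b-n-1}\big)v'\in M'[[t]].
\end{equation}
Since $\alpha(u)=t^{b-n}$ and $\alpha(\Lambda_0)=0$, the vector $v'$ is $\Lambda_\eta$-regular of weight $\nu+n\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:orbit}}
We claim that at every stage and for every lattice $\Lambda$, if some $W$-module has a $\Lambda$-regular vector, then there is a $\Lambda$-regular point. The weights of the vector and of the point may differ.

At the final stage every field $l(t)$ is the scalar $\zeta(l)$, for any point $\zeta$, so the claim holds. For a central step we have a surjection $\cG\to\cG'$ that preserves the fields and the values at points, and we apply the claim at the next stage to the image of $\Lambda$.

For a Darboux step, Lemma~\ref{lem:pair} and the claim at the next stage give $\eta$ and a $\Lambda_\eta$-regular point $\zeta$, of some weight $\nu$. The elements of $L'$ and the elements $h^{(r+1)}$ commute with $p$ and $q$, so their values do not depend on $\zeta(p)$ and $\zeta(q)$. We change $\zeta(q)$ to $\eta$. By~\eqref{eq:split-point}, we then have $\zeta(l)-t^{-1}\nu(l)\in\cO$ for $l\in\Lambda\cap\cG_\eta$, whatever $\zeta(p)$ is. Write $\Lambda=(\Lambda\cap\cG_\eta)\oplus\cO l_*$. The coefficient of $\zeta(p)$ in $\zeta(l_*)$ is nonzero, so we can choose $\zeta(p)$ such that $\zeta(l_*)=t^{-1}\nu(l_*)$. This proves the claim.

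At the initial stage $\cG=\cK\otimes(\fa\oplus\C)$, and a vector annihilated by $\fa[t]$ is regular of weight zero for $\Lambda=\cO\otimes(\fa\oplus\C)$. So there is a $\Lambda$-regular point $\zeta$ of some weight $\nu$. Then $\xi=\zeta|_\fa-t^{-1}\nu$ is an arc that satisfies~\eqref{eq:orbit}.\qed

\section{The affine Duflo isomorphism}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\fq$ be a finite-dimensional complex Lie algebra and let $\fr\subset\fq$ be a solvable ideal. There is an isomorphism of differential algebras
\begin{equation}
\Phi\colon I(\fq)\cap J(\fr)\longrightarrow Z(\fq)\cap V(\fr)
\end{equation}
such that $\sigma(\Phi F)=F$ for all nonzero homogeneous $F$. In particular, if $\fq$ is solvable, then $\operatorname{gr}Z(\fq)=I(\fq)$ and $Z(\fq)\cong I(\fq)$.
\end{theorem}

In Sections~\ref{sec:poles}--\ref{sec:equivariance} we stay in the setting of Section~\ref{sec:setting} and construct an equivariant lifting of $I(\fa)$. In Section~\ref{sec:proof-main} we reduce the theorem to that setting.

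\subsection{Cancellation of the denominators}\label{sec:poles}
The first lemma shows that a pole is detected by a central character.

\begin{lemma}\label{lem:detect}
Let $\hat z\in Z(\fa)$ be an element whose symbol $z$ is irreducible in $J(\fa)$. Let $\Sigma_0$ be a countable subset of $Z(\fa)$ disjoint from $\hat zV(\fa)$. Then $V(\fa)$ has a nonzero quotient module with a central character $\chi\colon Z(\fa)\to\cO$ such that $\chi(\hat z)$ vanishes at $t=0$, while no $\chi(c)$ with $c\in\Sigma_0$ does.
\end{lemma}

\begin{proof}
The submodule $\hat zV(\fa)$ is the left ideal $U(\fa_-)\cdot\hat z$. The symbols of its elements are the homogeneous multiples of $z$. So any $c$ outside this ideal is congruent modulo it to some $c'$ whose symbol is not divisible by $z$. Let $c_1,c_2$ be two central elements outside the ideal. Since $c_2$ commutes with $\hat z$, we have $c_1\cdot c_2\equiv c_1'\cdot c_2\equiv c_1'\cdot c_2'$, and the symbol $\sigma(c_1')\sigma(c_2')$ is not divisible by $z$. Hence the multiplicative set generated by $\Sigma_0$ is disjoint from the ideal.

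We apply Lemma~\ref{lem:schur} to $V(\fa)/\hat zV(\fa)$ and the operators $c_{(-1)}$, for $c$ in this multiplicative set. On a quotient of $V(\fa)$ the field of a central element $c$ is a power series with the constant term $c_{(-1)}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:casimir}
We have $\phi(F)\in Z(\fa)$ for all $F\in S(\fn)^\fn$.
\end{lemma}

\begin{proof}
We have $S(\fn)^\fn\subset A$, since $A$ is the Poisson centre of $A[p_j,q_j]$. We prove the statement for $F\in S(\fn)\cap\C(y_1,\dots,y_k)$ by induction on $k$. The case $k=0$ is trivial.

Let $A'=\C[y_1,\dots,y_{k-1}][d^{-1}]$ be the base ring of the stage just before $y_k$ is adjoined. Then $S(\fn)[d^{-1}]$ is a polynomial ring over $A'$ with $y_k$ as one of the variables. It follows that $F\in A'[y_k]$, so $\phi(d^NF)\in Z(\fa)$ for large $N$. An irreducible factor $z$ of $d$ in $S(\fn)$ is homogeneous. It is a unit of this polynomial ring, so it lies in $A'$, and $\hat z=\phi(z)\in Z(\fa)$ by induction. We can remove the factors of $d^N$ one at a time if we prove the following: if $G\in S(\fn)^\fn$ and $c=\phi(zG)$ lies in $Z(\fa)$, then $c\in\hat zV(\fa)$.

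Suppose that this is false. Let $j$ be the multiplicity of $z$ in $e$. The polynomial $\d z$ is not divisible by $z$, so neither is $\d^je$. We apply Lemma~\ref{lem:detect} to $\Sigma_0=\{c,\d^j\hat e\}$. The resulting character has $\chi(\hat e)\neq0$, so Theorem~\ref{thm:orbit} gives an arc $\xi$ with $\chi(\hat z)=z(\xi)$ and $\chi(c)=z(\xi)G(\xi)$. Since $G$ is a polynomial, $G(\xi)\in\cO$. So $\chi(c)$ vanishes at $t=0$, which is a contradiction.
\end{proof}

Let $z_1,\dots,z_\ell$ be the distinct irreducible factors of $e$ in $S(\fn)$. They are bihomogeneous and lie in $A$, so $\hat z_i\in Z(\fa)$ by Lemma~\ref{lem:casimir}. For $\boldsymbol\nu=(\nu_1,\dots,\nu_\ell)\in\Gamma^\ell$ define a homomorphism of differential algebras $\phi_{\boldsymbol\nu}\colon JB\to Z(\fa)[\hat e^{-1}]$ by
\begin{equation}\label{eq:shift}
\phi_{\boldsymbol\nu}(y_i)=\hat y_i,\qquad\phi_{\boldsymbol\nu}(\tilde h)=\hat h-\sum_{j=1}^\ell\nu_j(h)\frac{\d\hat z_j}{\hat z_j}.
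\end{equation}
It is a lifting, since the added terms have degree zero.

\begin{lemma}\label{lem:polynomial}
There is $\boldsymbol\nu\in\Gamma^\ell$ such that $\phi_{\boldsymbol\nu}(I(\fa))\subset Z(\fa)$.
\end{lemma}

\begin{proof}
Fix $i$. Call $\nu\in\Gamma$ \emph{bad} if there are a tuple $\boldsymbol\nu$ with $\nu_i=\nu$ and an invariant $F\in I(\fa)$ such that $c_\nu=\phi_{\boldsymbol\nu}(z_iF)$ lies in $Z(\fa)$ but not in $\hat z_iV(\fa)$.

Suppose that all $\nu\in\Gamma$ are bad, and fix such $\boldsymbol\nu$ and $F$ for each of them. We apply Lemma~\ref{lem:detect} to $\hat z_i$ and the countable set that consists of all $c_\nu$, of $\d\hat z_i$, and of all $\hat z_j$ with $j\neq i$. Then $\chi(\hat z_i)$ has a simple zero at $t=0$, and the other $\chi(\hat z_j)$ are invertible in $\cO$. In particular, $\chi(\hat e)\neq0$.

Let $\xi$ and $\nu$ be given by Theorem~\ref{thm:orbit}, and let $\boldsymbol\nu$ and $F$ be the data fixed for this $\nu$. The polar parts of the shifts in~\eqref{eq:orbit} and~\eqref{eq:shift} cancel, so
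\begin{equation}
\chi(\phi_{\boldsymbol\nu}(\tilde h))-\tilde h(\xi)\in\cO,\qquad h\in\fh.
\end{equation}
We add these series to $\xi|_\fh$. This gives an arc $\xi'$ such that $\chi(\phi_{\boldsymbol\nu}(G))=G(\xi')$ for the generators $G$ of $B$, and hence for all $G\in JB$. So $\chi(c_\nu)=\chi(\hat z_i)F(\xi')$ vanishes at $t=0$, which is a contradiction.

Therefore, for each $i$ we can choose $\nu_i$ that is not bad. Let $\boldsymbol\nu$ be the resulting tuple. For any $F\in I(\fa)$ we have $\phi_{\boldsymbol\nu}(e^NF)\in Z(\fa)$ for large $N$, and by the choice of $\boldsymbol\nu$ we can remove the factors of $e^N$ one at a time.
\end{proof}

\subsection{Symmetrization}
The next lemma says that at the critical level the symmetrization is equivariant on invariants up to the terms of the second order.

\begin{lemma}\label{lem:symm}
Let $F\in I(\fa)$ be homogeneous of degree $d$. For $x\in\fb$ and $n\geq0$, the element $x[n]\varpi(F)-\varpi(x[n]F)$ has filtration degree at most $d-2$.
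\end{lemma}

\begin{proof}
Let $x_b$ be a basis of $\fa$, let $Y=\sum Y^{b,i}x_b[-i]$ be a formal element of $\fa_-$, and put $a=x[n]$. We denote by the subscripts $+$ and $-$ the projections to $\fb[t]$ and $\fb_-$. In the enveloping algebra of the affine Lie algebra we have
\begin{gather}
a\exp Y=\exp Y\cdot\Big(a+[a,Y]+\tfrac12[[a,Y],Y]+\dots\Big),\\
\exp Y\cdot u=\frac d{d\epsilon}\Big|_{\epsilon=0}\exp\Big(Y+\epsilon\big(u+\tfrac12[Y,u]+\dots\big)\Big).\notag
\end{gather}
We apply the first identity to the vacuum and use the second one for the part that lies in $\fa_-$. This gives $a\,\varpi(e^Y)=\varpi\big((u(Y)+c(Y))e^Y\big)$, where $u(Y)\in\fa_-$ and the scalar $c(Y)$ are
\begin{align}
u(Y)&=[a,Y]_-+\tfrac12\big[[a,Y]_+,Y\big]_-+O(Y^3),\\
c(Y)&=n\sum_b\kappa(x,x_b)Y^{b,n}+O(Y^2).\notag
\end{align}
The operator $\varpi^{-1}a\,\varpi$ is obtained by replacing $Y^{b,i}$ with $\d_{b,i}=\d/\d x_b[-i]$, placed on the right. Its part of degree $0$ is the classical operator $x[n]$. Its part of degree $-1$ is
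\begin{equation}\label{eq:first-order}
\frac12\sum_{i=1}^n\sum_b\,[x,x_b][n-i]\circ\d_{b,i}+n\sum_b\kappa(x,x_b)\,\d_{b,n},
\end{equation}
where $[x,x_b][n-i]$ also denotes the classical operator. The latter annihilates $F$, so on $F$ we can replace the composition with the commutator. Therefore
\begin{align}
\sum_b[x,x_b][n-i]\,\d_{b,i}F&=\sum_{b'}\tr_\fa(\ad x_{b'}\ad x)\,\d_{b',n}F\\
&=-2\sum_{b'}\kappa(x,x_{b'})\,\d_{b',n}F\notag
\end{align}
for every $i=1,\dots,n$, and~\eqref{eq:first-order} annihilates $F$.
\end{proof}

\subsection{Equivariance}\label{sec:equivariance}

\begin{theorem}\label{thm:split}
In the setting of Section~\ref{sec:setting}, there is a lifting $\Phi\colon I(\fa)\to Z(\fa)$ that commutes with $\fb[t]$ and with all operators $\mu[n]$, $\mu\in X$.
\end{theorem}

\begin{proof}
Let $\Psi=\phi_{\boldsymbol\nu}$ be the lifting given by Lemma~\ref{lem:polynomial}. We first compute its failure to be equivariant. Let $\omega_j\in\fs^*$ be the weight of $z_j$. We define a linear map $\fb\to X$, $x\mapsto\gamma_x$, as follows. It is zero on $\fm$. For $x\in\fs$ we put $\gamma_x(\fn)=0$ and
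\begin{equation}
\gamma_x(h)=\kappa(x,h)+\sum_j\alpha_j(x)\alpha_j(h)-\sum_j\omega_j(x)\nu_j(h),\qquad h\in\fh.
\end{equation}
Note that $\gamma_x=0$ for $x\in\fa$. We claim that for $\mu\in X$ and $x\in\fb$
\begin{equation}\label{eq:almost}
\mu[n]\,\Psi=\Psi\,\mu[n],\qquad x[n]\,\Psi=\Psi\,\big(x[n]+n\gamma_x[n-1]\big).
\end{equation}

All the operators here are derivations that satisfy~\eqref{eq:sesqui}, so it is enough to check~\eqref{eq:almost} on the generators $y_i$ and $\tilde h$ of $JB$. By linearity there are four cases.
\begin{itemize}
\item For $x\in\fn$ both sides vanish.
\item For $\tau\in\fd$ we have $\tau e=0$, so $\tau z_j$ is a constant multiple of $z_j$. It is zero, since $\tau$ is locally nilpotent on $S(\fn)$. Now the claim follows from~\eqref{eq:tau-centre}.
\item A form $\mu$ with $\mu(\fn)=0$ annihilates $V(\fn)[\hat e^{-1}]$. Its $\lambda$-brackets with $\tilde h$ and with $\Psi(\tilde h)$ are both equal to $\mu(h)$.
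\item For $x\in\fs$ the claim on $y_i$ follows from~\eqref{eq:hat}. We have $\{x_\lambda\tilde h\}=0$, while $[x_\lambda\Psi(\tilde h)]=\lambda\gamma_x(h)$ by~\eqref{eq:anomaly} and the identity $[x_\lambda\,\d\hat z_j/\hat z_j]=\lambda\omega_j(x)$.
\end{itemize}

For $F\in I(\fa)$ homogeneous of degree $d$, let $DF\in J(\fa)$ be the component of degree $d-1$ of $\varpi^{-1}\Psi F$. The map $D$ commutes with $\d$ and with all $\mu[n]$, $\mu\in X$, because $\varpi$ and $\Psi$ do. It is a derivation. Indeed, $\Psi(FG)$ is half of the anticommutator of $\Psi F$ and $\Psi G$ in $U(\fa_-)$, and half of the anticommutator of $\varpi F$ and $\varpi G$ agrees with $\varpi(FG)$ in the two highest degrees.

Fix $x\in\fb$ and $n\geq0$, and put $T=n\gamma_x[n-1]$. We apply the second identity in~\eqref{eq:almost} to $F$, apply $\varpi^{-1}$, and take the component of degree $d-1$. By Lemma~\ref{lem:symm} we obtain
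\begin{equation}\label{eq:D}
x[n]\,DF-D\,x[n]F=TF.
\end{equation}
For $x\in\fa$ this says that $x[n]DF=0$, so $D$ preserves $I(\fa)$. Since $D$ lowers the degree, $\exp(-D)$ is an automorphism of the differential algebra $I(\fa)$, and $\Phi=\Psi\circ\exp(-D)$ is a lifting. It commutes with all $\mu[n]$, $\mu\in X$. Since $T$ commutes with $D$, Equation~\eqref{eq:D} gives
\begin{equation}
(x[n]+T)\exp(-D)=\exp(-D)\,x[n].
\end{equation}
Together with~\eqref{eq:almost}, this shows that $\Phi$ commutes with $x[n]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}
Put $R=I(\fq)\cap J(\fr)$. Let $\fg\subset\fq$ be the sum of the radical and a Borel subalgebra of a Levi factor. It is a solvable Lie algebra that contains $\fr$ as an ideal.

We embed $\fg$ into its Malcev splitting~\cite{Mal}, which is defined as follows. Let $\fc\subset\fg$ be a Cartan subalgebra, and let $\fg=\bigoplus_\alpha\fg^\alpha$ be the decomposition into generalized root spaces, with $\fg^0=\fc$. Every ideal of $\fg$ is graded by this decomposition. By Lie's theorem the roots extend to characters of $\fg$, namely to the diagonal entries of $\ad$ on a complete flag of ideals. For $x\in\fg$ let $s(x)$ be the derivation of $\fg$ that acts on each $\fg^\alpha$ as the scalar $\alpha(x)$. Put
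\begin{equation}
\fs=s(\fg),\qquad\fb=\fs\ltimes\fg,\qquad\fm=\{x-s(x)\mid x\in\fg\}.
\end{equation}
The subspace $\fm$ contains $[\fb,\fb]=[\fg,\fg]$ and acts on the flag by strictly triangular operators. So it is a nilpotent ideal, and $\fb=\fs\ltimes\fm$.

Let $\fk=\fr\cap\ker s$. Choose a minimal subspace $\fr_0$ such that $\fk\subset\fr_0\subset\fr$ and $R\subset J(\fr_0)$. Put
\begin{equation}
\fh=s(\fr_0),\qquad\fn=\{x-s(x)\mid x\in\fr_0\},\qquad\fa=\fh\oplus\fn=\fh\oplus\fr_0.
\end{equation}
We have $[\fb,\fr]\subset\fk$. If a root $\alpha$ is nonzero on $\fr$, then it is nonzero on $\fr\cap\fc$, and so $\fg^\alpha\subset\fk$. Therefore $[\fb,\fh]\subset\fk$ as well, and
\begin{equation}\label{eq:commutator}
[\fb,\fa]\subset\fk\subset\fn\cap\fr_0.
\end{equation}
In particular, $\fa$ and $\fr_0$ are ideals of $\fb$, we have $R\subset I(\fr_0)$, and the annihilator $\fr_0^\perp\subset\fa^*$ is contained in $X$.

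\begin{lemma}
The pair $\fa\subset\fb$ satisfies the assumptions of Section~\ref{sec:setting}, and $R\subset I(\fa)$.
\end{lemma}

\begin{proof}
For the first claim we only have to check that $\fh$ acts trivially on $S(\fn)^\fn$. Let $y\in S(\fn)^\fn$ be a nonzero vector of weight $\omega\in\fh^*$. By~\eqref{eq:commutator}, the derivatives along $\fk^\perp\subset\fn^*$ commute with the action of $\fa$. Applying as many of them as possible, we can assume that $y\in S(\fk)$. Then $y$ is a semi-invariant of $\fr_0$ of weight $\omega\circ s$. By Lemma~\ref{lem:stabilizer}, $R\subset J(\fr_0\cap\ker(\omega\circ s))$. The minimality of $\fr_0$ implies that $\omega=0$.

Next, the derivative of $\tilde h$ along any $\mu\in X$ is equal to $\mu(h)$. This is clear if $\mu(\fn)=0$, and it follows from~\eqref{eq:tau-centre} if $\mu(\fh)=0$. So $\tilde h-h$ is annihilated by the derivatives along $\fr_0^\perp$, that is, it is a rational function on $\fr_0^*$. An element $F\in I(\fr_0)$ therefore has zero $\lambda$-bracket with $\tilde h-h$. Since $\tilde h$ is central, $F$ has zero $\lambda$-bracket with $h$. Hence $I(\fr_0)\subset I(\fa)$.
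\end{proof}

Let $\Phi$ be the lifting given by Theorem~\ref{thm:split}, and let $F\in R$. The element $\Phi F$ is annihilated by all $\mu[n]$ with $\mu\in\fr_0^\perp$, so it lies in $V(\fr_0)\subset V(\fr)$. It is also annihilated by $\fg[t]$. The Levi factor of $\fq$ acts on $V(\fr)$ locally finitely, and its Borel subalgebra annihilates $\Phi F$, so the whole of $\fq$ annihilates $\Phi F$. It follows that for every $n$ the set $\{x\in\fq\mid x[n]\Phi F=0\}$ is an ideal of $\fq$. It contains $\fg$, so it is equal to $\fq$. Thus $\Phi$ maps $R$ to $Z(\fq)\cap V(\fr)$.

This map is injective because it is a lifting. If $c\in Z(\fq)\cap V(\fr)$ is nonzero, then $\sigma(c)\in R$, and $c-\Phi(\sigma(c))$ has smaller filtration degree than $c$. So the map is surjective by induction on the degree.\qed

\begin{corollary}
Suppose that the coadjoint stabilizers of generic points of $\fq^*$ lie in the radical of $\fq$. Then there is an affine Duflo isomorphism $I(\fq)\to Z(\fq)$.
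\end{corollary}

\begin{proof}
Let $\fr$ be the radical. By Lemma~\ref{lem:stabilizer} we have $I(\fq)\subset J(\fr)$, so Theorem~\ref{thm:main} gives a lifting of the whole of $I(\fq)$. It is onto $Z(\fq)$ by the same induction on the degree.
\end{proof}

\end{document}
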